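\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Fano type and Cox rings via Farkas' lemma]{Varieties of Fano type and singularities of Cox rings via Farkas' lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gongyo, Okawa, Sannai and Takagi that a Mori dream space is of Fano type exactly when its Cox ring is log terminal. The boundary is produced by Farkas' lemma and Bertini's theorem, with no minimal model program and no reduction modulo $p$. We also show directly that Mori dream spaces of globally $F$-regular type are of Fano type.
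\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a normal projective variety over a field $k$ of characteristic zero, and let $D_1,\dots,D_r$ be Weil divisors on $X$. For $m\in\Z^r$ put $D(m)=\sum_j m_jD_j$, and form the multi-section ring
\begin{equation}\label{ring}
R=\bigoplus_{m\in\Z^r}H^0(X,\cO_X(D(m)))\,t^m\subseteq k(X)[t_1^{\pm1},\dots,t_r^{\pm1}].
\end{equation}
When $\Cl(X)$ is finitely generated and the $D_j$ give a basis of $\Cl(X)_\Q$, one calls $R$ a \emph{Cox ring} of $X$. We call $X$ a \emph{Mori dream space} if it has a finitely generated Cox ring. For $\Q$-factorial $X$ this is the notion of Hu and Keel \cite[Proposition 2.9]{hk}.

The variety $X$ is of \emph{Fano type} if it carries an effective $\Q$-divisor $\Delta$ with $(X,\Delta)$ klt and $-(K_X+\Delta)$ ample. It is of \emph{Calabi--Yau type} if it carries one with $(X,\Delta)$ log canonical and $K_X+\Delta\sim_\Q0$. Our aim is a simple proof of the following result of Gongyo, Okawa, Sannai and Takagi \cite[Theorem 1.1 and Corollary 5.3]{gost}.

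\begin{thm}\label{main}
Let $X$ be a normal projective variety, not necessarily $\Q$-factorial, over an algebraically closed field of characteristic zero. The following are equivalent.
\begin{enumerate}
\item $X$ is of Fano type.
\item $X$ is a Mori dream space, and some \textup{(}equivalently, every\textup{)} Cox ring of $X$ is log terminal.
\end{enumerate}
\end{thm}

That varieties of Fano type are Mori dream spaces is a theorem of Birkar, Cascini, Hacon and McKernan \cite{bchm}. We quote it, as the earlier proofs do, and use it for nothing else.

The proof in \cite{gost} combines a $(-K_X)$-MMP with reduction modulo $p$ and the comparison of log terminal and strongly $F$-regular singularities. Brown \cite{brown} proved $(1)\Rightarrow(2)$ within characteristic zero, and Kawamata--Okawa \cite{ko} did so for both implications and for the Calabi--Yau analogue. For $(2)\Rightarrow(1)$, they first prove that $-K_X$ is big by testing it on covering families of curves. They then run a $(-K_X)$-MMP, control the singularities of its output by variation of GIT quotients, and carry a boundary back through the flips and contractions. The recent version for pairs in \cite[Lemma 4.2]{moraga} follows the same route.

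We replace these four steps by one application of Farkas' lemma, followed by Bertini's theorem. Let $f_it^{m_i}$ $(1\le i\le N)$ generate $R$, and let $G_i$ be the corresponding effective divisors on $X$. Fix a prime divisor $E$ over $X$. For $a\ge0$, the rule
\[
ft^m\longmapsto a\ord_Ef+\langle\lambda,m\rangle
\]
defines a valuation. It has a center on $\Spec R$ when $N$ linear inequalities in $(a,\lambda)$ hold, one for each generator, and its log discrepancy is again linear in $(a,\lambda)$. If $R$ is log terminal, the log discrepancy is therefore a positive combination of these $N$ linear forms and the form $a$. Call the multipliers $c_1,\dots,c_N$ and $c_0$. Then $\sum_{i\ge1}c_iG_i$ is an anticanonical boundary on $X$, and its log discrepancy along $E$ is $c_0$. A general anticanonical boundary does at least as well along all divisors of a suitable resolution at once, so it is klt.

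Several ingredients are known. Lemma \ref{cox space} is standard in the theory of Cox rings (cf.\ \cite[Section 1.6]{adhl}, \cite{hashikura}). The valuations above and their discrepancies are familiar from varieties with torus action \cite{ps}, \cite[Section 4]{ls}, and those with $a=0$ underlie the first step of \cite[Theorem 3.2]{ko}. Testing the anticanonical system one valuation at a time is the idea behind the potentially klt pairs of Choi--Park \cite{cp}; for criteria using the anticanonical ring, see \cite{cg,zhu}. Our proof of $(1)\Rightarrow(2)$ is a shortened form of the crepant comparison with a toric bundle in \cite{brown,ko}. What is new, to our knowledge, is the construction of boundaries from Farkas multipliers in Proposition \ref{key}. The same argument yields the Calabi--Yau analogue, so we prove the two together.

In \cite{gost}, Theorem \ref{main} is deduced from the next statement. We do not need it for that purpose, but it too has a short proof, independent of Section \ref{sec-main}.

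\begin{thm}[{\cite[Theorems 1.2 and 1.5, Corollary 5.4]{gost}}]\label{frob}
For a Mori dream space over a field of characteristic zero, Fano type is equivalent to globally $F$-regular type, and dense globally $F$-split type implies Calabi--Yau type.
\end{thm}

Here the point is that a Frobenius splitting may be taken to be a single monomial in the generators of $R$, and a monomial lifts to characteristic zero.

Our terminology for pairs is that of \cite{km}. Varieties are geometrically integral, and $\dim X>0$.

\section{Preliminaries and lemmas}

\subsection{Log discrepancies}
Let $V$ be a normal variety and $B$ a $\Q$-divisor with $K_V+B$ $\Q$-Cartier. We write $A_{V,B}(F)=1+a(F,V,B)$ for the log discrepancy of a prime divisor $F$ over $V$, and $A_V=A_{V,0}$. Thus klt (resp.\ log canonical) means that all log discrepancies are positive (resp.\ nonnegative). If $V$ is smooth and $B$ has simple normal crossing (snc) support, this holds exactly when all coefficients of $B$ are $<1$ (resp.\ $\le1$); negative coefficients are allowed \cite[Corollary 2.31]{km}.

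Suppose that $K_V=\Div_V\eta$ for a rational top form $\eta$, and that $n(K_V+B)=\Div_Vg$ for a rational function $g$ and an integer $n>0$. Then the crepant pullback of $B$ to a model $V'$ is $\frac1n\Div_{V'}g-\Div_{V'}\eta$, so
\begin{equation}\label{ld}
A_{V,B}(F)=1+\ord_F\eta-\tfrac1n\ord_Fg.
\end{equation}
The right-hand side does not involve the model $V$.

\begin{rem}\label{perturb}
Let $H$ be an effective Cartier divisor and $\epsilon>0$. If $(V,B+\epsilon H)$ is log canonical and $(V,B)$ is klt outside $\Supp H$, then $(V,B)$ is klt. Indeed, $A_{V,B}(F)\ge\epsilon\ord_FH>0$ whenever the center of $F$ lies in $\Supp H$.
\end{rem}

\subsection{Cox rings}
From now on, $R$ is the ring \eqref{ring} for any Weil divisors $D_1,\dots,D_r$ which span $\Cl(X)_\Q$. We recall why the choice does not affect finite generation.

\begin{lem}\label{indep}
If one such ring is finitely generated, then all are.
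\end{lem}

\begin{proof}
It suffices to compare $R$ with the ring $R'$ obtained by adding one divisor $D$ to the list. Choose $n>0$ and $m$ with $nD\sim D(m)$, and grade $R'$ by the exponent of the new variable modulo $n$. Then $R'_0\simeq R[z^{\pm1}]$ is finitely generated if and only if $R$ is. For $0\ne b\in R'_j$, multiplication by $b^{n-1}$ embeds $R'_j$ in $R'_0$, so $R'$ is finite over $R'_0$ if the latter is Noetherian. Conversely, $R'$ is integral over $R'_0$, so finite generation descends by the Artin--Tate lemma.
\end{proof}

\begin{thm}[{\cite{bchm}}]\label{fg}
Over an algebraically closed field of characteristic zero, every variety of Fano type is a Mori dream space.
\end{thm}

This is \cite[Corollary 1.3.2]{bchm} in the $\Q$-factorial case. In general one applies it to a small $\Q$-factorialization \cite[Corollary 1.4.3]{bchm}, which is again of Fano type and has the same class group and Cox rings.

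For the rest of this section, assume that $R$ is finitely generated, and put $Z=\Spec R$. For $f\in k(X)^*$ and $m\in\Z^r$ set
\[
G(ft^m)=\Div_Xf+D(m).
\]
This divisor is effective if and only if $ft^m\in R$, and every Weil divisor has a positive multiple of this form. We fix nonzero homogeneous generators
\[
s_i=f_it^{m_i}\qquad(m_i\in\Z^r,\ 1\le i\le N)
\]
of $R$, and put $G_i=G(s_i)$. We also fix a nonzero rational top form $\omega$ on $X$, use it to define the canonical divisor of every model of $X$, and put
\[
\Omega=\omega\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}.
\]
Finally, we choose an integer $q>0$ and $\theta=f_0t^{m_0}$ with $G(\theta)=-qK_X$. We do not assume that $\theta\in R$.

Let $U$ be the smooth locus of $X$, and consider the torus bundle
\[
\pi\colon Y=\Spec_U\bigoplus_{m\in\Z^r}\cO_U(D(m))\,t^m\longrightarrow U.
\]
As $X$ is normal, $H^0(Y,\cO_Y)=R$. As $Y$ is smooth, it follows that $Z$ is normal.

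\begin{lem}\label{cox space}
\begin{enumerate}
\item The natural map $Y\to Z$ is an open immersion, and $Z\setminus Y$ has codimension at least two. In particular, a $\Q$-divisor $D$ on $X$ determines a $\Q$-divisor $\pi^*D$ on $Z$.
\item If $s\in R$ is homogeneous and $G(s)$ is an ample Cartier divisor whose support contains $\Sing X$, then $Z\setminus\{s=0\}$ is smooth.
\item We have $\Div_Z(ft^m)=\pi^*G(ft^m)$ and
\[
K_Z:=\Div_Z\Omega=\pi^*K_X=-\tfrac1q\Div_Z\theta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $d_j$ is a local equation of $D_j$ on $U$, then the $z_j=t_j/d_j$ are invertible fiber coordinates on $Y$, and $\Omega=\omega\wedge\bigwedge_jdz_j/z_j$. This proves (3) on $Y$.

For $s$ as in (2), the set $X\setminus\Supp G(s)$ is affine and contained in $U$. Hence its preimage $Y\setminus\{s=0\}$ is affine, with coordinate ring $R[1/s]$, and so maps isomorphically onto $Z\setminus\{s=0\}$. This proves (2). Such sets cover $Y$, so $Y\to Z$ is an open immersion. If a prime divisor $P\subset Z$ missed $Y$, we would have $H^0(Z,\cO_Z(P))\subseteq H^0(Y,\cO_Y)=R$, which is impossible on the affine variety $Z$. This proves (1), and so (3) holds on $Z$.
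\end{proof}

\subsection{Monomial valuations and Farkas' lemma}

\begin{lem}\label{monomial}
Let $E$ be a prime divisor over $X$, and let $(a,\lambda)\in\Z\times\Z^r$ be a primitive vector with $a\ge0$. Then some normal variety with function field $k(X)(t_1,\dots,t_r)$ contains a prime divisor $F$ such that
\[
\ord_F(ft^m)=a\ord_Ef+\langle\lambda,m\rangle,\qquad 1+\ord_F\Omega=a(1+\ord_E\omega)
\]
for all $f\in k(X)^*$ and $m\in\Z^r$.
\end{lem}

\begin{proof}
Put $b=\ord_E\omega$. Take a smooth neighborhood $V$ of the generic point of $E$ on which $E=\Div x$ is smooth and $\Div\omega=bE$. Let $y_j=t_j$ if $\lambda_j\ge0$, and $y_j=t_j^{-1}$ otherwise. On $V\times\Spec k[y_1,\dots,y_r]$ we have $\Div\Omega=\Div(x^b/y_1\cdots y_r)$.

Let $F$ be the divisor given by the weighted blow-up with weights $a,|\lambda_1|,\dots,|\lambda_r|$ on $x,y_1,\dots,y_r$. Coordinates of weight zero are left out, and if only one coordinate remains, then $F$ is its zero divisor. The order of each coordinate along $F$ is its weight, and the log discrepancy of $F$ is the sum of the weights. So \eqref{ld} gives
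\[
1+\ord_F\Omega=\Bigl(a+\sum|\lambda_j|\Bigr)+\Bigl(ab-\sum|\lambda_j|\Bigr)=a(1+b).
\]
The center of $F$ dominates $E$ or $V$, so units of $\cO_{V,E}$ have order zero along $F$. This gives the first formula.
\end{proof}

\begin{lem}[Farkas]\label{farkas}
Let $u,v_0,\dots,v_N\in\Q^d$, and let $C$ be the cone of those $\xi\in\Q^d$ with $\langle\xi,v_i\rangle\ge0$ for all $i$. Suppose that $\langle\xi,u\rangle$ is positive \textup{(}resp.\ nonnegative\textup{)} for every primitive integral $\xi\in C$. Then $u=\sum c_iv_i$ with all $c_i$ rational and positive \textup{(}resp.\ nonnegative\textup{)}.
\end{lem}

\begin{proof}
The nonnegative case is the usual Farkas lemma over $\Q$ \cite[Chapter 7]{schrijver}. In the positive case, since $C$ is finitely generated, the nonnegative case applies to $u-\epsilon\sum v_i$ for small rational $\epsilon>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

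In this section $R$ is finitely generated, and we keep the notation above.

\subsection{From the variety to its Cox ring}

\begin{thm}\label{up}
If $X$ is of Fano type \textup{(}resp.\ Calabi--Yau type\textup{)}, then $Z$ is log terminal \textup{(}resp.\ log canonical\textup{)}.
\end{thm}

\begin{proof}
Let $(X,\Delta)$ be log canonical, with $\Delta\ge0$ and $n(K_X+\Delta)=\Div_Xg$. By Lemma \ref{cox space}, $n(K_Z+\pi^*\Delta)=\Div_Zg$. Let $\Delta'$ be the crepant pullback of $\Delta$ to a log resolution $X'$. The variety $W=X'\times(\mathbb{P}^1)^r$ is a smooth projective birational model of $Z$, and
\[
\tfrac1n\Div_Wg-\Div_W\Omega=\Delta'\times(\mathbb{P}^1)^r+\sum_j\bigl(\{t_j=0\}+\{t_j=\infty\}\bigr)
\]
has snc support and coefficients at most $1$. Every divisor over $Z$ is a divisor over $W$, so $(Z,\pi^*\Delta)$ is log canonical by \eqref{ld}. Since $K_Z$ is $\Q$-Cartier, $Z$ is log canonical.

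If $X$ is of Fano type, take $s$ as in Lemma \ref{cox space} (2). We can arrange that $\Delta\ge\epsilon G(s)$ for a small rational $\epsilon>0$: add $\epsilon G(s)$ to a log Fano boundary, and then add a general ample $\Q$-divisor in the remaining anticanonical class. Then $(Z,\epsilon\Div_Zs)$ is log canonical and $Z$ is smooth outside $\{s=0\}$. By Remark \ref{perturb}, $Z$ is log terminal.
\end{proof}

\subsection{From the Cox ring to the variety}

\begin{prop}\label{key}
Assume that $Z$ is log terminal \textup{(}resp.\ log canonical\textup{)}, and let $E$ be a prime divisor over $X$. Then there are positive \textup{(}resp.\ nonnegative\textup{)} rational numbers $c_0,\dots,c_N$ such that $\Delta_E=\sum_{i=1}^Nc_iG_i$ satisfies
\[
K_X+\Delta_E\sim_\Q0\qquad\text{and}\qquad A_{X,\Delta_E}(E)=c_0.
\]
\end{prop}

\begin{proof}
In $\Q\times\Q^r$ put $\nu(ft^m)=(\ord_Ef,m)$ and
\[
v_0=(1,0),\qquad v_i=\nu(s_i)\quad(1\le i\le N),\qquad u=(1+\ord_E\omega)v_0+\tfrac1q\nu(\theta).
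\]
Let $\xi=(a,\lambda)$ be a primitive integral vector with $\langle\xi,v_i\rangle\ge0$ for $0\le i\le N$. Then $a\ge0$, so Lemma \ref{monomial} gives a divisor $F$. Since $\ord_Fs_i=\langle\xi,v_i\rangle\ge0$, the valuation $\ord_F$ is nonnegative on $R$; that is, $F$ is a divisor over $Z$. By Lemma \ref{cox space} (3) and \eqref{ld},
\[
A_Z(F)=1+\ord_F\Omega+\tfrac1q\ord_F\theta=\langle\xi,u\rangle.
\]
Lemma \ref{farkas} therefore gives $u=\sum_{i=0}^Nc_iv_i$, with the $c_i$ of the required sign.

For sufficiently divisible $n>0$, the element $g=\theta^{-n/q}\prod_{i=1}^Ns_i^{nc_i}$ then satisfies
\[
G(g)=n(K_X+\Delta_E),\qquad \tfrac1n\nu(g)=(1+\ord_E\omega-c_0,\ 0).
\]
In particular $g$ has degree zero, so $g\in k(X)$ and $n(K_X+\Delta_E)=\Div_Xg$. By \eqref{ld}, the first coordinate of $\nu(g)$ gives $A_{X,\Delta_E}(E)=c_0$.
\end{proof}

\begin{thm}\label{down}
If $Z$ is log terminal \textup{(}resp.\ log canonical\textup{)}, then $X$ is of Fano type \textup{(}resp.\ Calabi--Yau type\textup{)}.
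\end{thm}

\begin{proof}
The ring
\[
S=\bigoplus_{j\ge0}H^0(X,\cO_X(-jqK_X))\simeq\bigoplus_{j\ge0}R_{jm_0}
\]
is a quotient of the algebra of the monoid $\{(n_1,\dots,n_N,j)\in\Z_{\ge0}^{N+1}\mid\sum n_im_i=jm_0\}$, so it is finitely generated by Gordan's lemma. Replacing $q$ by a multiple and $\theta$ by the corresponding power, we may assume that $q\ge2$ and that $S$ is generated by $S_1\subset k(X)$.

Let $E$ be any prime divisor over $X$. With $\Delta_E$ as in Proposition \ref{key}, write $jq(K_X+\Delta_E)=\Div_Xg$ for some $j>0$. As $\Delta_E\ge0$, we have $g\in S_j$, so $g$ is a sum of products of $j$ elements of $S_1$. Thus $S_1\ne0$, and $b_E=\min\{\ord_Ef\mid0\ne f\in S_1\}$ is at most $\frac1j\ord_Eg$. By \eqref{ld},
\begin{equation}\label{bound}
\tfrac1qb_E-\ord_E\omega\ \le\ 1-A_{X,\Delta_E}(E)\ <1\quad(\text{resp.}\ \le1).
\end{equation}

Take a resolution $X'\to X$ on which the rational map defined by $S_1$ is a morphism, and on which the divisors of $\omega$ and of a basis of $S_1$ are supported in one snc divisor $\Sigma$. For $0\ne f\in S_1$ we have
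\[
\Div_{X'}f=M_f+\sum_{E\subseteq\Sigma}b_EE,
\]
where the $M_f$ form a base point free linear system. Take $f$ general, so that $M_f+\Sigma$ is reduced and snc by Bertini's theorem. The divisor $\Delta=\frac1q\Div_Xf-K_X$ is effective, $K_X+\Delta\sim_\Q0$, and the crepant pullback of $\Delta$ to $X'$ is
\[
\tfrac1qM_f+\sum_{E\subseteq\Sigma}\bigl(\tfrac1qb_E-\ord_E\omega\bigr)E.
\]
By \eqref{bound}, $(X,\Delta)$ is klt (resp.\ log canonical). This settles the Calabi--Yau case.

In the log terminal case, choose $m$ with $D(m)$ a very ample Cartier divisor. The space $R_m\ne0$ contains a monomial in the $s_i$, whose divisor $H$ is ample and supported in $\bigcup\Supp G_i$. Fix any $E$. Every $G_i$ has positive coefficient in $\Delta_E$, so for rational $0<\delta\ll\epsilon\ll1$ the divisor
\[
B=(1-\epsilon)\Delta+\epsilon\Delta_E-\delta H
\]
is effective and $(X,B)$ is klt. Moreover $-(K_X+B)\sim_\Q\delta H$ is ample.
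\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is of Fano type, then it is a Mori dream space by Theorem \ref{fg}. All its Cox rings are finitely generated by Lemma \ref{indep}, and log terminal by Theorem \ref{up}. Conversely, if one Cox ring is finitely generated and log terminal, then $X$ is of Fano type by Theorem \ref{down}.
\end{proof}

\begin{rem}
The log canonical halves of Theorems \ref{up} and \ref{down} recover the characterization of Mori dream spaces of Calabi--Yau type in \cite[Theorem 1.1]{ko}.
\end{rem}

\section{Proof of Theorem \ref{frob}}

\subsection{Reduction to positive characteristic}
A \emph{model} of finitely many varieties, morphisms, divisors, functions and forms over $k$ is a spreading out of them over a finitely generated $\Z$-subalgebra $\Lambda\subset k$, which we are free to enlarge. A subscript $\mu$ denotes the fiber over a closed point $\mu\in\Spec\Lambda$. The residue field $k(\mu)$ is finite.

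\begin{defi}
A normal projective variety $V$ over a finite field is \emph{globally $F$-regular} if, for each effective divisor $H$, the map $\cO_V\to F^e_*\cO_V(H)$ splits for some $e\ge1$. It is \emph{globally $F$-split} if this holds for $H=0$. The variety $X$ is of \emph{globally $F$-regular type} (resp.\ \emph{dense globally $F$-split type}) if $X_\mu$ is globally $F$-regular for all $\mu$ in a dense open set (resp.\ globally $F$-split for a dense set of $\mu$). Neither condition depends on the model.
\end{defi}

\begin{lem}\label{reduction}
Suppose that $s_1,\dots,s_N$ generate $R$. Then, for a suitable model and all $\mu$, the multi-section ring of $D_{1,\mu},\dots,D_{r,\mu}$ on $X_\mu$ is generated by the $s_{i,\mu}$.
\end{lem}

\begin{proof}
Embed $Z$ in $\mathbb{A}^N$ by the $s_i$, and spread out the diagram $X\supseteq U\leftarrow Y\subseteq Z\subseteq\mathbb{A}^N$ of Lemma \ref{cox space}. After enlarging $\Lambda$, the fibers $X_\mu$ and $Z_\mu$ are normal varieties, the open subsets $U_\mu$ and $Y_\mu$ have complements of codimension at least two, and $Y_\mu\to U_\mu$ is the torus bundle defined by the $D_{j,\mu}$. The ring in question is then $H^0(Y_\mu,\cO_{Y_\mu})=H^0(Z_\mu,\cO_{Z_\mu})$, which is generated by the coordinates $s_{i,\mu}$.
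\end{proof}

We need duality for the Frobenius morphism in the following standard form (see \cite{mr}, \cite[Section 1.3]{bk}, \cite[Section 4]{ss}). Let $L$ be the function field of a variety over a perfect field of characteristic $p$, let $\eta$ be a nonzero rational top form, and put $Q=p^e$. With $T$ the $e$-th iterate of the Cartier operator, set $\varphi_f(u)=T(uf\eta)/\eta$. Then $f\mapsto\varphi_f$ is an additive bijection from $L$ to $\operatorname{Hom}_L(F^e_*L,L)$, and $\varphi_{x^Qf}=x\varphi_f$ for $x\in L$. For a divisor $H$ on any normal variety $V$ with function field $L$,
\begin{equation}\label{duality}
\varphi_f(F^e_*\cO_V(H))\subseteq\cO_V\iff\Div_Vf+(1-Q)\Div_V\eta\ge H.
\end{equation}

\subsection{Lifting a monomial splitting}
The passage from splittings to boundaries below is that of Schwede--Smith \cite[Theorem 4.3]{ss}, and the bound on discrepancies is the argument of Hara--Watanabe \cite[Theorem 3.3]{hw}. Selecting one monomial is analogous to the use of the summation formula for multiplier ideals in \cite[Lemma 4.3]{moraga}.

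\begin{proof}[Proof of Theorem \ref{frob}]
Every variety of Fano type is of globally $F$-regular type by \cite[Theorem 5.1]{ss}; this direction is quoted in \cite{gost} as well. So let $X$ be a Mori dream space of globally $F$-regular type (resp.\ dense globally $F$-split type).

By Lemma \ref{indep} we may take $D_1=-K_X$. In the $F$-regular case, choose a homogeneous $s=ht^m\in R$ such that $H=G(s)$ is an ample Cartier divisor whose support contains $\Sing X$ and all the $G_i$. In the $F$-split case, put $s=h=1$ and $H=0$. Take a resolution $X'\to X$ on which the divisors of $\omega,h,f_1,\dots,f_N$ are supported in one snc divisor $\Sigma$. Choose a model as in Lemma \ref{reduction} such that $X'_\mu\to X_\mu$ is a resolution, $\Sigma_\mu$ is reduced, and the divisors of $\omega,h,f_i$ on $X$ and $X'$ specialize to those of $\omega_\mu,h_\mu,f_{i,\mu}$. Fix one $\mu$ for which $X_\mu$ is globally $F$-regular (resp.\ globally $F$-split), and take $\eta=\omega_\mu$.

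For some $Q=p^e>1$ there is a map $\varphi_f\colon F^e_*\cO_{X_\mu}(H_\mu)\to\cO_{X_\mu}$ with $\varphi_f(1)=1$. By \eqref{duality}, a function $f$ defines a map between these sheaves exactly when $ft_1^{Q-1}/s_\mu$ lies in the multi-section ring of $X_\mu$. By Lemma \ref{reduction}, $f$ is therefore a sum of terms $cg_\mu$, each defining such a map, where $c\in k(\mu)^*$ and
\[
g=t_1^{1-Q}s\prod_{i=1}^Ns_i^{n_i}=h\prod_{i=1}^Nf_i^{n_i}\in k(X),\qquad n_i\in\Z_{\ge0}.
\]
By additivity, $\varphi_{cg_\mu}(1)\ne0$ for one of these terms. Being a global function on $X_\mu$, it is a nonzero constant. Using the exponents of this term, define on $X$
\[
\Delta=\frac1{Q-1}\Bigl(H+\sum n_iG_i\Bigr),\qquad\text{so that}\quad(Q-1)(K_X+\Delta)=\Div_Xg.
\]

We claim that $(X,\Delta)$ is log canonical. Its crepant pullback to $X'$ is supported in $\Sigma$. If some $E\subseteq\Sigma$ had coefficient greater than $1$, then the integer $\ord_Eg+(1-Q)\ord_E\omega$ would be at least $Q$. The same would hold for $g_\mu$ and $\omega_\mu$ along a component of $E_\mu$. Let $x$ be a local equation of that component. By \eqref{duality}, applied near its generic point,
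\[
\varphi_{cg_\mu}(1)=x\,\varphi_{cg_\mu/x^Q}(1)
\]
would vanish along it. This contradiction proves the claim, so $X$ is of Calabi--Yau type.

In the $F$-regular case, put $B=\frac1{Q-1}\sum n_iG_i$. Then $-(K_X+B)\sim_\Q\frac1{Q-1}H$ is ample. Outside $\Supp H$ the variety $X$ is smooth and $B$ is zero, so $(X,B)$ is klt by Remark \ref{perturb}. Hence $X$ is of Fano type.
\end{proof}

\end{document}
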